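\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{Constructing the 4442 subfactor from a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the 4442 subfactor by hand, starting from a labelling of the edges of a cube by vectors in $\mathbb R^4$. The fusion rules are forced by one extra symmetry of the resulting connection, so no flatness condition, pentagon equation or skein relation has to be verified.
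\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof, with no use of a computer, of the following theorem of Morrison and Penneys \cite{MPa}.

\begin{thm}\label{thm:main}
There is a subfactor of index $3+\sqrt5$ whose principal graph and dual principal graph are both the 4442 graph below. Duality on even vertices exchanges the pairs joined by dashed lines and fixes the others.
\[
\begin{tikzpicture}[xscale=1.35,yscale=1.1,every node/.style={font=\small}]
\draw (0,0)--(4,0) (4,0)--(5,1)--(8,1) (4,0)--(8,0) (4,0)--(5,-1)--(6,-1);
\draw[dashed] (6,0)--(6,1) (8,0)--(8,1);
\foreach \p in {(0,0),(1,0),(2,0),(3,0),(4,0),(5,0),(6,0),(7,0),(8,0),(5,1),(6,1),(7,1),(8,1),(5,-1),(6,-1)}
  \node[circle,fill,inner sep=1.5pt] at \p {};
\node[below] at (0,0) {$1$}; \node[below] at (1,0) {$X$};
\node[below] at (2,0) {$\rho$}; \node[below] at (3,0) {$Y$};
\node[below] at (3.85,0) {$\pi\rho$};
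\node[above] at (5,1) {$\omega Y$}; \node[above] at (6,1) {$\omega\rho$};
\node[above] at (7,1) {$\omega X$}; \node[above] at (8,1) {$\omega$};
\node[below] at (5,0) {$\omega^2Y$}; \node[below] at (6,0) {$\omega^2\rho$};
\node[below] at (7,0) {$\omega^2X$}; \node[below] at (8,0) {$\omega^2$};
\node[below] at (5,-1) {$\pi X$}; \node[below] at (6,-1) {$\pi$};
\end{tikzpicture}
\]
\end{thm}

The base vertex is $1$, and the other labels are defined in Section \ref{sec:graphs}.

A bi-unitary connection readily gives a bimodule $X$ of a prescribed index. What is hard is to show that the powers of $X\overline X$ have more intertwiners than Temperley-Lieb provides. In \cite{MPa} this is done by exhibiting two generators in a graph planar algebra, computing their moments by machine in a number field of degree 16, and deriving jellyfish relations. Izumi \cite{Izu} found a second proof. He builds a category with fusion rule
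\begin{equation}\label{eq:fusion}
\rho^2\cong 1\oplus\bigoplus_{g\in G}\alpha_g\rho,\qquad G=\Z/2\times\Z/2,
\end{equation}
out of Cuntz algebra endomorphisms, which requires a reconstruction theorem and a solution of polynomial equations encoding the pentagon. A Q-system on $1\oplus\rho$ then gives a 3333 subfactor, and 4442 is its $\Z/3$-equivariantization (see also \cite[\S 8]{MPb}). Xu \cite{Xu} obtained this 3333 subfactor from the conformal inclusion $SU(5)_5\subset Spin(24)_1$. The recent uniform constructions of Haagerup-Izumi categories \cite{GSY,Hua} concern groups of odd order.

We begin with $X$, so that the Q-system $X\overline X=1\oplus\rho$ is present from the start. Then $\rho\subset\rho^2$ holds for free. Our connection has a visible $A_4$ symmetry, which gives commuting automorphisms $\alpha_g$ for $g\in G$. The key point is that there is one more automorphism $\beta$, with
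\[
\beta\rho\beta^{-1}\cong\rho\alpha_h\qquad\text{for some } h\in G\setminus\{1\}.
\]
Conjugating $\rho\subset\rho^2$ by $\beta$ and by $A_4$ puts every $\alpha_g\rho$ inside $\rho^2$, and \eqref{eq:fusion} follows by counting dimensions.

This way of producing summands of $\rho^2$ is due to Asaeda and Haagerup \cite[Lemma 2]{AH}, who also implemented it with connections. For the Haagerup subfactor the group has odd order, and they can conjugate by the $\alpha_g$ themselves. That gives nothing here, which is why we need $\beta$. Izumi's category is known to have outer automorphisms permuting the $\alpha_g\rho$ \cite{Izu,Gro,GIS}. This fact, together with its small module categories \cite{Gro}, guided our choice of graphs, although the proof uses neither. The passage from 3333 to 4442 is Izumi's idea. Our contribution is a connection small enough that $\rho$ and $\beta$ can be written down directly, and the use of $\beta$ to prove existence.

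\subsection{What has to be calculated}
The arithmetic consists of checking that a $4\times4$ and a $5\times5$ matrix are orthogonal (Lemma \ref{lem:orth}), evaluating ten short sums (Lemma \ref{lem:A}), and comparing six signs (Proposition \ref{prop:B}). All of it is printed below. From the literature we need only the basic theory of conjugates in $C^*$-2-categories and the general realization theorem, Theorem \ref{thm:realize}.

\section{Background}

We recall Ocneanu's connections \cite{Ocn,EK}, in the generality of \cite[\S3]{AH}, in order to fix conventions.

\subsection{Connections}
A \emph{graph} $H$ from a finite set $I$ to a finite set $J$ is a family of finite dimensional Hilbert spaces $H(i,x)$, for $i\in I$ and $x\in J$. We call the vectors of chosen orthonormal bases \emph{edges}. The product $HH'$ has the paths of length two as its edges, and $\overline H$ is $H$ with its edges reversed. Unless we say otherwise, maps of graphs are linear and preserve endpoints.

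\begin{defn}
Let $E$ (from $I$ to $I'$) and $F$ (from $J$ to $J'$) be connected graphs. A \emph{connection} $P$ from $E$ to $F$ consists of \emph{vertical graphs} $L$ (from $I$ to $J$) and $R$ (from $I'$ to $J'$), and a unitary $U\colon ER\to LF$. An \emph{intertwiner} $P_1\to P_2$ is a pair of maps $S\colon L_1\to L_2$, $T\colon R_1\to R_2$ with $U_2(1\otimes T)=(S\otimes1)U_1$. The product of composable connections is
\[
P_1P_2=\bigl(L_1L_2,\ R_1R_2,\ (1\otimes U_2)(U_1\otimes1)\bigr).
\]
\end{defn}

Connections form a $C^*$-2-category with direct sums, subobjects and finite dimensional intertwiner spaces. Its units are simple, because the horizontal graphs are connected. We write $\langle P,Q\rangle=\dim\Hom(P,Q)$, and $P\subset Q$ if $P$ is a summand of $Q$.

An automorphism $u$ of $E$ consists of permutations of $I$ and $I'$ and unitaries $E(i,i')\to E(ui,ui')$. It gives a connection $[u]$ from $E$ to $E$, with one vertical edge from $ui$ to $i$ for each vertex $i$, and with unitary $u^{-1}$. We have $[u][w]\cong[uw]$, so $[u]$ is invertible. By definition, an intertwiner $[u]P\to P[w]$ amounts to maps $S\colon L(i,x)\to L(ui,wx)$ and $T\colon R(i',y)\to R(ui',wy)$ satisfying
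\begin{equation}\label{eq:twisted}
U(u\otimes T)=(S\otimes w)U.
\end{equation}

\subsection{Conjugates and subfactors}
The entries $U(e,t;\ell,f)$ of $U$ are indexed by \emph{cells}, that is, by a path $i\xrightarrow{e}i'\xrightarrow{t}y$ in $ER$ and a path $i\xrightarrow{\ell}x\xrightarrow{f}y$ in $LF$. We say this cell has corners $(i,i';x,y)$. Given positive weights $\mu$ on the vertices, define $\check U\colon F\overline R\to\overline LE$ by giving the reflected cell the entry
\begin{equation}\label{eq:reflect}
\check U(e,t;\ell,f)=\sqrt{\frac{\mu(i)\mu(y)}{\mu(i')\mu(x)}}\ \overline{U(e,t;\ell,f)}.
\end{equation}

\begin{lem}\label{lem:conj}
Suppose that $\check U$ is unitary, and that $\mu$ is an eigenvector with eigenvalue $\delta$ for the adjacency matrices of the bipartite graphs $L$ and $R$. Then $\overline P=(\overline L,\overline R,\check U)$ is conjugate to $P$. If $P$ is simple, then $\dim P=\delta$.
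\end{lem}

\begin{proof}
Let $\gamma_L(i)=\sum_{\ell\colon i\to x}\sqrt{\mu(x)/\mu(i)}\;\ell\otimes\overline\ell\in L\overline L(i,i)$, and define $\gamma_R$ in the same way. By \eqref{eq:reflect}, the coefficient of $\ell\otimes\overline{\ell_2}\otimes e_2$ in $(1\otimes\check U)(U\otimes1)(e\otimes\gamma_R(i'))$ is
\[
\sqrt{\mu(x)/\mu(i)}\ \sum_{t,f}\overline{\check U(e,t;\ell,f)}\,\check U(e_2,t;\ell_2,f).
\]
The sum is $1$ if $(e,\ell)=(e_2,\ell_2)$ and $0$ otherwise. Thus $(\gamma_L,\gamma_R)$ is an intertwiner $1\to P\overline P$. Exchanging $P$ and $\overline P$ gives an intertwiner $1\to\overline PP$. The weights cancel in the zig-zag equations, and both closed loops equal $\delta$ by the eigenvector condition.
\end{proof}

Products, sums and summands of objects with conjugates again have conjugates. For such objects Frobenius reciprocity holds, and dimension is additive and multiplicative \cite{LR}. To return to von Neumann algebras we use Popa's theorem \cite{Pop}, in the following categorical form (see also \cite[Theorem 1.1]{GY}).

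\begin{thm}\label{thm:realize}
Let $X$ be a simple 1-morphism with a conjugate, in a $C^*$-2-category with simple units, direct sums and subobjects. There is a $\mathrm{II}_1$ subfactor of index $(\dim X)^2$ whose standard invariant is given by the intertwiners between alternating products of $X$ and $\overline X$. In particular, its principal graphs and dual data are those of $X$.
\end{thm}

\section{Computing with a connection on the cube}

\begin{nota}
Put
\[
\varphi=\tfrac12(1+\sqrt5),\qquad r=\sqrt\varphi,\qquad d=\varphi^3=2+\sqrt5,\qquad s=d^{-1/2}=r^{-3},\qquad\delta=\sqrt2\,\varphi.
\]
Then $\delta^2=d+1=3+\sqrt5$, and
\begin{equation}\label{eq:numbers}
d^2=4d+1,\quad s^2+3=2\varphi,\quad s^2+4/\delta^2=1,\quad r-1/r=s,\quad r+1/r=\sqrt d.
\end{equation}
Let $V=\C^4$, with basis $e_0,e_1,e_2,e_3$. Superscripts $j,k,l,m$ on vectors denote coordinates.
\end{nota}

\subsection{Label the edges}
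Start with the cube $\{\pm1\}^3$ and two more vertices $o,o'$. Let $J$ consist of $o$ and the four cube vertices whose coordinates have product $1$, and let $J'$ consist of $o'$ and the other four. The graph $F$ from $J$ to $J'$ has 21 edges: the twelve edges of the cube, and one edge $xy$ for each $(x,y)\in J\times J'$ with $x=o$ or $y=o'$.

Let $K$ be the group of order 24 generated by the sign changes of the three coordinates and their cyclic permutation $\theta$. It acts on $V=\C e_0\oplus\C^3$, fixing $e_0$. It also acts on the undirected graph $F$, where elements of determinant $-1$ exchange $o$ with $o'$ and $J$ with $J'$. The even sign changes form a group $G\cong\Z/2\times\Z/2$, and the elements of determinant $1$ form $A_4=G\rtimes\langle\theta\rangle$.

We label each edge $xy$ by a vector $v_{xy}\in V$, equivariantly for $K$, as follows.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.15}
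\begin{array}{c|c|c}
x&y&v_{xy}\\\hline
(1,1,1)&(-1,1,1)&(1,\ 0,\ -r,\ 1/r)\\
(1,1,1)&(1,-1,1)&(1,\ 1/r,\ 0,\ -r)\\
(1,1,1)&(1,1,-1)&(1,\ -r,\ 1/r,\ 0)\\
(1,1,1)&o'&(s,\ 1,\ 1,\ 1)\\
o&(-1,-1,-1)&(s,\ -1,\ -1,\ -1)\\
o&o'&(-4/\delta,\ 0,\ 0,\ 0)
\end{array}
\end{equation}
Rows 1, 4 and 6 represent the $K$-orbits of edges. Their stabilizers are the group generated by the first sign change, $\langle\theta\rangle$, and $K$ respectively. Each fixes the corresponding label, so the labelling is well defined. The six rows together represent the $G$-orbits.

Let $N$ be the $5\times5$ matrix with rows indexed by $J$ and columns by $*,0,1,2,3$, whose rows are
\[
\bigl(1/\delta,\ \tfrac12v_{xo'}\bigr)\ \text{ for }x\ne o,\qquad\bigl(s,\ \tfrac12v_{oo'}\bigr)\ \text{ for }x=o.
\]
Define $N'$ in the same way from the vectors $v_{oy}$, $y\in J'$.

\begin{lem}\label{lem:orth}
The four labels at each cube vertex are orthogonal, of squared length $2\varphi$. The matrices $N$ and $N'$ are orthogonal.
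\end{lem}

\begin{proof}
By $K$-symmetry we need only treat the vertex $(1,1,1)$ and the matrix $N$. The first four rows of \eqref{eq:table} have squared lengths $1+\varphi+1/\varphi=2\varphi$ or $s^2+3=2\varphi$. Their inner products are $1-1=0$ or $s-r+1/r=0$.

The rows of $N$ at cube vertices $x,z$ have inner product $1/\delta^2+(s^2+x\cdot z)/4=(1+x\cdot z)/4$, which is $1$ if $x=z$ and $0$ otherwise. The row at $o$ has squared length $s^2+4/\delta^2=1$, and its inner product with any other row is $s/\delta-s/\delta=0$.
\end{proof}

\subsection{Assemble the connection}
Let $E$ be the graph from $\{a,c\}$ to $\{a',c'\}$ with
\[
E(a,a')=0,\qquad E(a,c')=E(c,a')=\C,\qquad E(c,c')=V.
\]
Let $L$ join $a$ to $o$, and $c$ to each vertex of $J$, by single edges. Likewise let $R$ join $a'$ to $o'$, and $c'$ to each vertex of $J'$. The weights
\[
\mu(a)=\mu(a')=1,\quad\mu(c)=\mu(c')=d,\quad\mu(o)=\mu(o')=\delta,\quad\mu(\text{cube vertex})=d/\delta
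\]
form a $\delta$-eigenvector for $L$ and $R$, since $1+d=\delta^2$ and $\delta^2+4d=\delta^2d$. Put $n_o=n_{o'}=2$, and $n_x=\sqrt{2\varphi}$ at cube vertices. Then
\begin{equation}\label{eq:star}
N_{x*}=\sqrt{\mu(x)/(d\delta)}=s\,n_x/2,
\end{equation}
and similarly for $N'$. There are three kinds of cell. We define $U\colon ER\to LF$ by the middle column below, and the last column follows from \eqref{eq:reflect} and \eqref{eq:star}.
\begin{equation}\label{eq:cells}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
\text{cell}&U&\check U\\\hline
(a,c';o,y)&1&N'_{y*}\\
(c,a';x,o')&N_{x*}&1\\
(c,c';x,y)\text{ with top edge }e_l&v_{xy}^l/n_y&v_{xy}^l/n_x
\end{array}
\end{equation}

The block of $U$ with endpoints $(a,y)$ is $1$. The block $(c,y)$, for $y$ a cube vertex, has the normalized labels at $y$ as its rows. The block $(c,o')$ is $N$. So $U$ is unitary by Lemma \ref{lem:orth}. The blocks $(x,a')$, $(x,c')$ and $(o,c')$ of $\check U$ have the same description with $N'$ in place of $N$, so $\check U$ is unitary too.

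By Lemma \ref{lem:conj}, the connection $X=(L,R,U)$ has a conjugate, and we can write
\[
X\overline X=1\oplus\rho,\qquad\overline XX=1\oplus\rho',
\]
with $\rho$ and $\rho'$ self-conjugate.

\subsection{Multiply by the conjugate}
The graph $L\overline L$ is $\C^J$ at $(c,c)$ and is one dimensional at the other three pairs of vertices. By \eqref{eq:star}, the summand $1$ is spanned by $L\overline L(a,a)$ and column $*$ of $N$. The left vertical graph of $\rho$ therefore has one edge $a\to c$, one edge $c\to a$, and a four dimensional space of loops at $c$. We identify this space with $V$ by sending $e_j$ to column $j$ of $N$. We do the same on the right, using $N'$.

Let $W$ be the unitary of $\rho$. Its block $(c,c')$ acts on $\C\xi\oplus(V\otimes V)$, where $\xi$ is the path through $a'$ in the domain and through $a$ in the range. Put $\Omega=\sum_je_j\otimes e_j$. Set $p_x=(s,x)\in V$ at cube vertices and $p_o=p_{o'}=(-2/r,0,0,0)$, so that
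\begin{equation}\label{eq:p}
N_{xj}/n_x=p_x^j/\sqrt{8\varphi},\qquad N'_{yk}/n_y=p_y^k/\sqrt{8\varphi}.
\end{equation}
Finally, summing over the edges of $F$ with $x\in J$ and $y\in J'$, define
\[
A(jk;lm)=\frac14\sum_{xy}p_x^j\,p_y^k\,v_{xy}^l\,v_{xy}^m.
\]

\begin{lem}\label{lem:W}
The blocks $(a,a')$, $(a,c')$ and $(c,a')$ of $W$ are the identity maps of $\C$, $V$ and $V$. The block $(c,c')$ is given by
\[
W\xi=s^2\xi+s\,\Omega,\qquad
W(e_l\otimes e_k)=s\,(e_l\cdot e_k)\,\xi+\frac1{2\varphi}\sum_{j,m}A(jk;lm)\,e_j\otimes e_m.
\]
\end{lem}

\begin{proof}
An entry of the unitary of $X\overline X$ is the product of an entry of $U$ and an entry of $\check U$, on two cells sharing their edge in $F$. We read these from \eqref{eq:cells}, and contract each vertical loop with a column of $N$ or $N'$. The first three blocks have entries
\[
1\cdot1,\qquad\sum_yN'_{yk}\cdot1\cdot N'_{ym},\qquad\sum_xN_{xj}\cdot N_{xl}\cdot1,
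\]
so they are identities. In the last block, the entry from $\xi$ to $\xi$ is $N_{o*}N'_{o'*}=s^2$. By \eqref{eq:star}, the entries from $\xi$ to $e_j\otimes e_m$ and from $e_l\otimes e_k$ to $\xi$ are
\[
\sum_xN_{xj}N_{x*}\frac{v_{xo'}^m}{n_x}=s\sum_xN_{xj}N_{xm},\qquad
\sum_yN'_{yk}\frac{v_{oy}^l}{n_y}N'_{y*}=s\sum_yN'_{yk}N'_{yl}.
\]
The entry from $e_l\otimes e_k$ to $e_j\otimes e_m$ is $\sum_{xy}N_{xj}N'_{yk}v_{xy}^lv_{xy}^m/(n_xn_y)$, which equals $A(jk;lm)/(2\varphi)$ by \eqref{eq:p}.
\end{proof}

\begin{lem}\label{lem:A}
Let
\[
(\epsilon_{jk})_{j,k=0}^3=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}.
\]
With different letters denoting different indices, the nonzero values of $A$ are
\begin{align*}
A(jj;jj)&=\sqrt5,&A(jk;jk)=A(jk;kj)&=-1,\\
A(jj;ll)&=-\epsilon_{jl},&A(jk;lm)&=\sqrt d\,\epsilon_{jk}.
\end{align*}
\end{lem}

\begin{proof}
The group $G$ acts on the four coordinates by its four characters. Hence $A$ vanishes unless its indices are equal in pairs or all different. In those cases the summand is constant on $G$-orbits, so $A$ is the sum over the six rows of \eqref{eq:table}, with the last row weighted by $\frac14$.

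The function $A$ is symmetric in its last two indices and invariant under $\theta$. Applying $-1\in K$ shows that exchanging the first two indices has no effect when the indices are equal in pairs, and changes the sign when they are all different. The claimed values have the same symmetries, which leaves ten cases. We list the terms in the order of the rows, dropping final zeros.
\begin{align*}
A(00;00)&=s^2+s^2+s^2-2s^3/r-2s^3/r+8s^2=11\varphi^{-3}-4\varphi^{-5}=\sqrt5,\\
A(00;11)&=0+s^2/\varphi+s^2\varphi-2s/r-2s/r=\varphi^{-4}-3\varphi^{-2}=-1,
\end{align*}
\begin{align*}
A(11;00)&=-1+1+1=1,&A(10;10)&=0+s/r-sr-2s/r=-1,\\
A(11;11)&=0+1/\varphi+\varphi=\sqrt5,&A(10;23)&=-s+0+0-2/r=-\sqrt d,\\
A(11;22)&=-\varphi+0+1/\varphi=-1,&A(12;12)&=0+0-1=-1,\\
A(11;33)&=-1/\varphi+\varphi=1,&A(12;03)&=1/r+r=\sqrt d.\qedhere
\end{align*}
\end{proof}

Up to phases, these are the numbers which occur in Izumi's solution for $\Z/2\times\Z/2$ \cite[\S9]{Izu}. We will not need to know that they satisfy his equations.

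\subsection{Find the extra symmetry}
Every unitary $u$ of $V$ defines an automorphism of $E$, fixing the vertices and the two single edges, and hence a connection $[u]$.

\begin{lem}\label{lem:simple}
The connection $\rho$ is simple, and $\Hom([u]\rho,\rho)=0$ if $u$ is not a scalar.
\end{lem}

\begin{proof}
Suppose $W(u\otimes T)=(S\otimes1)W$, as in \eqref{eq:twisted}. Here $S$ consists of scalars $S_{ac},S_{ca}$ and an operator $S_{cc}$ on $V$, and similarly for $T$. The three identity blocks of $W$ give
\[
T_{ca}=S_{ac},\qquad T_{cc}=S_{ac}1_V,\qquad S_{cc}=T_{ca}u.
\]
Applying the equation to $\xi$ gives $S_{ca}=T_{ac}$ and $S_{cc}=T_{ac}1_V$. Thus $T_{ca}u=T_{ac}1_V$. If $u$ is not a scalar, all six components vanish. If $u=1$, they all equal the same scalar.
\end{proof}

Let $j\mapsto\hat j$ be the permutation $(0\,1)(2\,3)$, and define a unitary $B$ of $V$ by
\[
Be_j=b_je_{\hat j},\qquad(b_0,b_1,b_2,b_3)=(\ii,1,1,-\ii).
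\]
Write $\overline B$ for the entrywise complex conjugate. Then
\[
h:=\overline BB^{-1}=\diag(1,-1,-1,1)
\]
is a nontrivial element of $G$.

\begin{prop}\label{prop:B}
We have $[B]\rho\cong\rho[\overline B]$, and therefore $[B]\rho[B]^{-1}\cong\rho[h]$.
\end{prop}

\begin{proof}
In \eqref{eq:twisted} take $u=S_{cc}=B$ and $w=T_{cc}=\overline B$, and let the scalar components of $S$ and $T$ be $1$. The equation clearly holds on the three identity blocks. On the last block it says that $W$ commutes with $1\oplus(B\otimes\overline B)$. Since $B\otimes\overline B$ fixes $\Omega$, this means that for all indices
\begin{equation}\label{eq:sym}
A(\hat j\hat k;\hat l\hat m)=\frac{b_jb_k}{b_lb_m}\,A(jk;lm).
\end{equation}
For $jk=01,02,03,12,13,23$, both $\epsilon_{\hat j\hat k}/\epsilon_{jk}$ and $b_j^2b_k^2$ take the values $-1,-1,1,1,-1,-1$. So
\[
\epsilon_{\hat j\hat k}=b_j^2b_k^2\,\epsilon_{jk}.
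\]
Now go through Lemma \ref{lem:A}. For $A(jj;jj)$, $A(jk;jk)$ and $A(jk;kj)$, the factor in \eqref{eq:sym} is $1$. For $A(jj;ll)$ it is $b_j^2b_l^2$, because $b_l^4=1$. For four different indices it is $b_j^2b_k^2$, because $b_0b_1b_2b_3=1$. In each case \eqref{eq:sym} holds.
\end{proof}

\section{Fusion rules}

Each $u\in A_4$ acts on $E$, $F$, $L$ and $R$, and this action commutes with $U$ because the labelling is equivariant. Writing $[u]'$ for the connection given by the action on $F$, we get $[u]X\cong X[u]'$ from \eqref{eq:twisted}. Taking conjugates gives $\overline X[u]\cong[u]'\overline X$. Hence $[u]$ commutes with $X\overline X$, and
\begin{equation}\label{eq:commute}
[u]\rho\cong\rho[u]\qquad(u\in A_4).
\end{equation}
For $g\in G$, put $\alpha_g=[g]$ and $\alpha'_g=[g]'$.

\begin{thm}\label{thm:fusion}
The twelve connections $\alpha_g$, $\alpha_gX$ and $\alpha_g\rho$, for $g\in G$, are simple and pairwise non-isomorphic, of dimensions $1$, $\delta$ and $d$ respectively. Moreover
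\[
\rho^2\cong1\oplus\bigoplus_{g\in G}\alpha_g\rho.
\]
The same statements hold with $\alpha'_g,\overline X,\rho'$ in place of $\alpha_g,X,\rho$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:simple}, the $\alpha_g\rho$ are simple and pairwise non-isomorphic. So the $\alpha_g$ are pairwise non-isomorphic, and their vertical graphs distinguish them from $\rho$. Therefore $\langle\alpha_gX,X\rangle=\langle\alpha_g,1\oplus\rho\rangle$ is $1$ for $g=1$ and $0$ otherwise. In particular $X$ is simple, so $\dim X=\delta$ and $\dim\rho=\delta^2-1=d$.

By Frobenius reciprocity $X\subset\rho X$, and the inclusion is proper as $d>1$. Thus
\begin{equation}\label{eq:rhoX}
2\le\langle\rho X,\rho X\rangle=\langle\rho^2,1\oplus\rho\rangle=1+\langle\rho^2,\rho\rangle,
\end{equation}
so $\rho\subset\rho^2$. Conjugating by $[B]$, and using Proposition \ref{prop:B} and \eqref{eq:commute}, we get
\[
\alpha_h\rho\subset(\alpha_h\rho)^2\cong\rho^2.
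\]
Conjugation by $[\theta]$ fixes $\rho$ and cycles the three nontrivial $\alpha_g$. So $\rho^2$ contains $1$ and all four $\alpha_g\rho$. As $d^2=1+4d$, it contains nothing else.

For the dual statements, Frobenius reciprocity and $X\alpha'_g\cong\alpha_gX$ give, for $n\ge1$,
\[
\langle\alpha'_g,(\overline XX)^n\rangle=\langle X\alpha'_g,(X\overline X)^{n-1}X\rangle=\langle\alpha_g,(X\overline X)^n\rangle.
\]
The outer terms also agree for $n=0$, since a nontrivial $g$ moves vertices of $F$ and so $\alpha'_g\not\cong1$. Taking linear combinations, $\langle\alpha'_g,\rho'^{\,n}\rangle=\langle\alpha_g,\rho^n\rangle$ for all $n$. The cases $n\le2$ give the claims about simplicity and non-isomorphism. The case $n=3$ gives $\alpha'_g\rho'\subset\rho'^{\,2}$, and we count dimensions as before.
\end{proof}

\section{Equivariantization and the principal graphs}\label{sec:graphs}

Following Izumi \cite{Izu}, we now keep only the intertwiners fixed by $\theta$.

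\subsection{Equivariant connections}
Consider connections whose horizontal graphs are $E$ or $F$. An \emph{equivariant} connection is one equipped with unitaries $(S,T)$ satisfying \eqref{eq:twisted} for $u=w=\theta$, and $S^3=1$, $T^3=1$. For equivariant $P$ and $Q$, conjugation by these unitaries is an action of $\Z/3$ on $\Hom(P,Q)$, and the equivariant intertwiners are its fixed vectors. Tensoring the unitaries makes a product of equivariant connections equivariant. So we again have a $C^*$-2-category with simple units, direct sums and subobjects.

The permutation of vertical edges by $\theta$ makes the units, $X$ and $\overline X$ equivariant. It preserves $\mu$, so the intertwiners of Lemma \ref{lem:conj} are equivariant. Thus $X$ is still simple of dimension $\delta$, with conjugate $\overline X$, and $X\overline X=1\oplus\rho$ equivariantly.

Let $\omega$ be the unit connection with its $S$ and $T$ multiplied by $\zeta=e^{2\pi\ii/3}$. Then $\omega^3=1$, and multiplying by $\omega$ on either side rescales $(S,T)$ by $\zeta$. Let $\pi=\bigoplus_{g\ne1}\alpha_g$, made equivariant by the action of $\theta$, which carries $\alpha_g$ to $\alpha_{\theta g\theta^{-1}}$. We use three observations.
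\begin{enumerate}
\item The eigenspaces of $\Z/3$ on $\Hom(P,Q)$ are the spaces of equivariant intertwiners $\omega^kP\to Q$, for $k=0,1,2$. In particular, if the connection underlying $P$ is simple, then $P,\omega P,\omega^2P$ are simple and pairwise non-isomorphic.
\item The equivariant connections $\pi$, $\pi X$ and $\pi\rho$ are simple. Indeed, by Theorem \ref{thm:fusion} each underlying endomorphism algebra is $\C^3$, and $\Z/3$ cycles its minimal projections.
\item We have $\omega\pi\cong\pi$, by (1) applied to an eigenvector in $\End(\pi)=\C^3$.
\end{enumerate}

\subsection{Reading off the graphs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:realize} to the equivariant connection $X$. We obtain a subfactor of index $\delta^2=3+\sqrt5$, and it remains to find its graphs.

By Frobenius reciprocity, $\rho X=X\oplus Y$ for an equivariant $Y$ of dimension $(d-1)\delta$. Forget equivariance for a moment. Theorem \ref{thm:fusion} and \eqref{eq:rhoX} give $\langle\rho X,\rho X\rangle=2$, so the connection underlying $Y$ is simple. Cancelling $X\overline X$ from $\rho X\overline X=\rho\oplus\rho^2$ shows that the connection underlying $Y\overline X$ is $\bigoplus_g\alpha_g\rho$.

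In particular, there is a nonzero ordinary intertwiner $\pi\rho\to Y\overline X$. By (1), (2) and (3), we get $\pi\rho\subset Y\overline X$ equivariantly. Also $\rho\subset Y\overline X$ by Frobenius reciprocity, so $Y\overline X\cong\rho\oplus\pi\rho$. For $k=0,1,2$ we now have the equivariant decompositions
\begin{align*}
\omega^k\cdot X&=\omega^kX,&\omega^kX\cdot\overline X&\cong\omega^k\oplus\omega^k\rho,\\
\omega^k\rho\cdot X&\cong\omega^kX\oplus\omega^kY,&\omega^kY\cdot\overline X&\cong\omega^k\rho\oplus\pi\rho,\\
\pi\cdot X&=\pi X,&\pi X\cdot\overline X&\cong\pi\oplus\pi\rho.
\end{align*}
By Frobenius reciprocity, $\pi\rho\cdot X$ contains $\pi X$ and the three $\omega^kY$. Their dimensions add up to $3\delta+3(d-1)\delta=3d\delta$, so
\[
\pi\rho\cdot X\cong\pi X\oplus Y\oplus\omega Y\oplus\omega^2Y.
\]
The fifteen objects which appear are simple, by (1) and (2). They are pairwise non-isomorphic, by (1) and by comparing dimensions. Hence the principal graph is the one drawn in Theorem \ref{thm:main}.

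The conjugates of $\omega^k$ and $\omega^k\rho$ are $\omega^{-k}$ and $\omega^{-k}\rho$. The objects $\pi$ and $\pi\rho$ are self-conjugate, being the only even vertices of dimensions $3$ and $3d$. This is the stated dual data.

Finally, Theorem \ref{thm:fusion} applies equally to $\alpha'_g,\overline X,\rho'$. The same argument therefore shows that the dual principal graph is 4442, with the same dual data.
\end{proof}

\end{document}
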